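\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PR}{\mathcal{PR}}
\newcommand{\RAT}{\mathit{RAT}}
\newcommand{\play}{\mathit{play}}
\newcommand{\rk}{\mathrm{rank}}
\newcommand{\strat}{\mathbf{s}}

\title{A Short Proof of the ``All I Know'' Characterization\\
of Iterated Admissibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Halpern and Pass characterize the strategies that survive $k$ rounds of
\emph{iterated admissibility} (IA) by a formula built from a generalized
``all I know'' operator, interpreted using lexicographic probability
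sequences (LPSs). We give a short and complete proof of their theorem. It
rests on the observation that the $k$th formula can hold only for an LPS
with at least $k$ measures. Giving each player an LPS of just the right
length therefore keeps the levels of rationality apart, and the theorem
follows from a single induction. The same induction yields their second
characterization, which uses approximate belief and ordinary probability.
We also determine the degenerate games in which the two theorems fail.
\end{abstract}

\section{Introduction}

A strategy is \emph{admissible} if no mixed strategy weakly dominates it.
By a lemma of Pearce \cite{Pearce}, such a strategy is a best response to
a belief that excludes none of the opponents' strategy profiles. Removing
the inadmissible strategies of all players, round after round, gives the
solution concept of \emph{iterated admissibility} (IA). Samuelson
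\cite{Sam} drew attention to a tension in this procedure: each round is
justified by beliefs that exclude nothing, yet later rounds exclude what
earlier rounds have removed.

One way out is to let a player hold a \emph{lexicographic probability
sequence} (LPS) \cite{BBD}, so that removed strategies remain possible but
are infinitely less likely than the others. Stahl \cite{Stahl} described
IA in these terms, and Brandenburger, Friedenberg, and Keisler \cite{BFK}
gave an epistemic characterization in complete type structures. Among the
later characterizations, Perea's \cite{Perea} needs only finite
structures, and that of Catonini and De Vito \cite{CD} uses a notion of
cautious belief in terminal structures.

Halpern and Pass (HP from now on) approach IA through an ``all I know''
operator in the tradition of Levesque \cite{Lev}. Their first
characterization \cite{HP09} uses ordinary probability. The main theorem
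of \cite{HP19} uses LPSs in order to answer Samuelson. It says that a
strategy survives $k+1$ rounds exactly when it can be played by a rational
player who knows only that his opponents are rational to level $k$;
failing that, only that they are rational to level $k-1$; and so on. The
published paper defers the proof, but one appears in an untypeset appendix
of the arXiv source, and it is the only proof we know of. It goes through
a three-part proposition, which establishes cautiousness, mutual
exclusiveness of the levels (for some games), and a likelihood ordering of
events and of strategy profiles. It then describes a structure and leaves
its verification to the reader.

The proof given here needs no such proposition and includes the
verification. We \emph{rank} each state by the highest level of
rationality that the opponents satisfy there. This turns HP's formula into
one condition per rank, and one direction of the theorem follows by
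reading off a single condition. For the other direction we must know the
ranks in a particular structure, so we must show that its players are not
rational to a \emph{higher} level than intended. This comes from counting:
level $k$ requires at least $k$ measures.

Several ingredients are borrowed. Inducting on both directions at once,
and stacking the beliefs supplied by Pearce's lemma, are taken from HP, as
are the outlines of the mixture and the payoff estimate in
Section~\ref{sec:approx}. Comparing two strategies along an initial
segment of an LPS is a standard step, also used by HP; the property behind
it is close to cautious belief \cite{CD}. Products of strategy--type pairs
are the usual state spaces of this literature \cite{BFK,Perea}. Our
contribution is the use of ranks and lengths, and the resulting short
verification.

HP's statement needs care at three points. With three or more players, the
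language must describe profiles of the opponents' strategies, as HP
evidently intend. A class of trivial games has to be excluded. Finally, on
the particular state space named in their theorem, players cannot in
general know their own beliefs at every level of the LPS. We show that all
three qualifications are forced. We do not use any result of
\cite{HP09,HP19}.

\section{LPS Structures and Admissibility}

Fix a finite game $\Gamma$ with $n\ge2$ players, strategy sets $\Sigma_i$,
and utilities $u_i$ taking values in $[0,1]$. The subscript $-i$ denotes a
product, or for formulas a conjunction, over the opponents of $i$.

\begin{definition}
A mixed strategy $\alpha$ over $\Sigma_i$ \emph{weakly dominates}
$\sigma\in\Sigma_i$ on $Y\subseteq\Sigma_{-i}$ if
$u_i(\alpha,\tau)\ge u_i(\sigma,\tau)$ for all $\tau\in Y$, with strict
inequality for some $\tau\in Y$. Let $X_i^0=\Sigma_i$, and let $X_i^{h+1}$
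be the set of strategies in $X_i^h$ that are not weakly dominated on
$X_{-i}^h$. The members of $X_i^k$ (HP's $\mathit{NWD}_i^k$)
\emph{survive $k$ rounds}.
\end{definition}

The following is classical; the second assertion is Pearce's lemma
\cite[Lemma~4]{Pearce}. The appendix contains a proof.

\begin{proposition}\label{pro:Pearce}
The sets $X_i^h$ are nonempty. Each $\sigma\in X_i^{h+1}$ is a best
response, among all strategies in $\Sigma_i$, to some probability
$p_{\sigma,h}$ whose support is exactly $X_{-i}^h$.
\end{proposition}

An \emph{LPS} is a finite nonempty sequence $\vec\mu=(\mu_0,\mu_1,\ldots)$
of probability measures. For an event $E$, let
$\vec\mu[E]=\mu_t(\cdot\mid E)$, where $t$ is the least index with
$\mu_t(E)>0$; it is undefined if there is no such index. An \emph{LPS
structure} $M=(\Omega,\strat,\PR_1,\ldots,\PR_n)$ has a finite set
$\Omega$ of states and assigns to each state $\omega$ a strategy profile
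$\strat(\omega)$ and an LPS $\PR_i(\omega)$ on $\Omega$ for each player
$i$. All subsets of $\Omega$ are measurable, so our structures are the
\emph{fully measurable} ones of HP.

The structure is \emph{appropriate} if, for all $i$ and $\omega$, every
measure in $\PR_i(\omega)$ is concentrated on states where $i$ has the
same strategy and the same LPS as at $\omega$. It is \emph{weakly
appropriate} if this is required only of the first measure. A formula is
\emph{satisfiable} if it holds at some state of some appropriate
structure.\footnote{HP spell out appropriateness only for probability
structures, and either notion could be taken as its extension to LPSs.
Theorem~\ref{thm:main} and its proof are unaffected if weakly appropriate
structures are allowed in part (b) and in the definition of
satisfiability.}

For $\tau\in\Sigma_{-i}$, the formula $\play_{-i}(\tau)$ holds at $\omega$
if $\strat_{-i}(\omega)=\tau$. We identify formulas with the events that
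they define, and speak simply of the probability of $\tau$. The formula
$\RAT_i$ holds at $\omega$ if $\strat_i(\omega)$ lexicographically
maximizes $i$'s vector of expected utilities under the measures in
$\PR_i(\omega)$. In that case no mixed strategy does better either, since
a convex combination of vectors that are lexicographically at most $v$ is
itself lexicographically at most $v$.

\section{The Halpern--Pass Characterization of IA}

Given formulas $\varphi_1,\ldots,\varphi_\ell$, put
$\theta_h=\neg\varphi_1\wedge\cdots\wedge\neg\varphi_{h-1}$, so that
$\theta_1$ is $\mathit{true}$. The ``all I know'' formula
$O_i(\varphi_1,\ldots,\varphi_\ell)$ holds at a state where $i$ has LPS
$\vec\mu$ if, for each $h=1,\ldots,\ell$, the measure $\vec\mu[\theta_h]$
is defined, gives probability $1$ to $\varphi_h$, and gives positive
probability to every $\tau\in\Sigma_{-i}$ for which
$\theta_h\wedge\varphi_h\wedge\play_{-i}(\tau)$ is
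satisfiable.\footnote{Read literally, HP's language contains only formulas
about one opponent at a time, although their text and their
Proposition~4.2 concern profiles. The two readings agree when $n=2$. For
$n=3$, the literal reading makes the theorem false
(Example~\ref{ex:language}).} HP's formulas $\mathit{GRAT}_i^k$, which we
write as $G_i^k$, are defined by
\[
G_i^0=\mathit{true},\qquad
G_i^{k+1}=\RAT_i\wedge O_i(G_{-i}^k,\ldots,G_{-i}^0).
\]
In particular, $G_j^1$ says that $j$ is rational and that his first
measure gives positive probability to every profile in $\Sigma_{-j}$.

In degenerate games this may require nothing of $j$'s beliefs. Call
$\tau\in\Sigma_{-i}$ \emph{automatic} if, for each $j\ne i$, the set
$\Sigma_{-j}$ is a singleton and $\tau_j$ maximizes $u_j$. There are no
automatic profiles if two players each have more than one strategy. From
the meaning of $G_j^1$ we see that
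\begin{equation}\label{eq:auto}
\parbox{0.85\textwidth}{$G_{-i}^1$ holds wherever an automatic profile is
played, and fails wherever a non-automatic profile is played by opponents
whose beliefs are single point masses.}
\end{equation}
The game is \emph{trivial} if, for some $i$, all profiles in $\Sigma_{-i}$
are automatic. Equivalently, either the game has just one strategy
profile, or it has two players, one with a single strategy and the other
with constant utility. In a trivial game, $\neg G_{-i}^1$ is unsatisfiable
for some $i$. Hence so is $G_i^2$, although $X_i^2\ne\emptyset$. Thus the
following theorem covers every game in which HP's equivalence is true.

\begin{theorem}[{\cite[Theorem~4.1]{HP19}}]\label{thm:main}
If $\Gamma$ is not trivial, the following are equivalent:
\begin{itemize}
\item[(a)] $\sigma\in X_i^k$;
\item[(b)] $G_i^k$ holds at a state of an appropriate LPS structure at
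which $i$ plays $\sigma$.
\end{itemize}
In addition, there is a weakly appropriate LPS structure $\bar M^k$ with
state space
\[
\Omega^k=\{(h,i,\vec\sigma):0\le h\le k,\ 1\le i\le n,\
\vec\sigma\in X_1^h\times\cdots\times X_n^h\}
\]
such that, at each state $(h,i,\vec\sigma)$, the profile $\vec\sigma$ is
played and $G_{-i}^h$ holds. In both parts, all LPSs can be taken to have
length $k+1$.
\end{theorem}

HP's statement asks only that $\bar M^k$ be an LPS structure, while their
proof asserts that it is appropriate. Example~\ref{ex:space} shows that
``weakly'' cannot be dropped.

\section{The New Proof}\label{sec:proof}

\subsection{Ranks}

Fix $i$ and $k$. The \emph{rank} of a state is the largest $h\le k$ such
that $G_{-i}^h$ holds there. A profile $\tau\in\Sigma_{-i}$ \emph{occurs
at rank $h$} if it is played at a state of rank $h$ in some appropriate
structure. The event ``$\rk\le h$'' is
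$\neg G_{-i}^k\wedge\cdots\wedge\neg G_{-i}^{h+1}$. So $G_i^{k+1}$ says
exactly that $\RAT_i$ holds and that $i$'s LPS $\vec\mu$ satisfies, for
$h=0,\ldots,k$,
\begin{equation}\tag{$*_h$}
\parbox{0.82\textwidth}{$\vec\mu[\rk\le h]$ is defined, is concentrated on
rank $h$, and gives positive probability to each profile that occurs at
rank $h$.}
\end{equation}
If $t_h$ is the least index with $\mu_{t_h}(\rk\le h)>0$, then $(*_h)$
implies that
\begin{equation}\label{eq:segment}
\mu_0,\ldots,\mu_{t_h}\text{ are concentrated on states of rank at least }h.
\end{equation}

\begin{lemma}\label{lem:length}
Wherever $G_i^{k+1}$ holds, $i$'s LPS has at least $k+1$ measures.
\end{lemma}

\begin{proof}
By (\ref{eq:segment}), $t_k<t_{k-1}<\cdots<t_0$.
\end{proof}

\subsection{Layered structures}

Fix the probabilities $p_{\sigma,h}$ of Proposition~\ref{pro:Pearce}.

\begin{definition}
An LPS structure is \emph{layered} if each player $i$ is assigned, at each
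state $\omega$, a \emph{level} $\ell\ge0$ such that his strategy $\sigma$
is in $X_i^\ell$ and
\begin{itemize}
\item if $\ell=0$, his LPS consists of the point mass at $\omega$ alone;
\item if $\ell\ge1$, his LPS has the form
$(\lambda_{\ell-1},\ldots,\lambda_0)$, where $\lambda_h$ has marginal
$p_{\sigma,h}$ on $\Sigma_{-i}$ and is concentrated on \emph{layer $h$},
the set of states where all of $i$'s opponents have level $h$.
\end{itemize}
\end{definition}

The basic example is the product structure $M^k$. A state of $M^k$ lists,
for each player $j$, a level $\ell_j\in\{0,\ldots,k\}$ and a strategy
$\sigma_j\in X_j^{\ell_j}$. Player $i$'s measure $\lambda_h$ keeps
$(\ell_i,\sigma_i)$ fixed, gives the opponents level $h$, and draws their
strategies from $p_{\sigma_i,h}$. This structure is appropriate: a point
mass at the current state meets the requirement, and the LPS of a player
of positive level depends only on his own pair $(\ell_i,\sigma_i)$, which
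each $\lambda_h$ preserves.

\subsection{The induction}

\begin{proposition}\label{pro:key}
If $\Gamma$ is not trivial, then for all $k$ and $i$:
\begin{itemize}
\item[(a)] in any LPS structure, wherever $G_i^k$ holds, $i$'s strategy is
in $X_i^k$;
\item[(b)] in a layered structure, wherever $i$ has level $k$, the formula
$G_i^k$ holds.
\end{itemize}
\end{proposition}

\begin{proof}
The case $k=0$ is immediate. Assume both parts up to $k$ for all players,
and take ranks with respect to $i$ and $k$. For $h\le k$, the induction
hypothesis tells us that
\begin{itemize}
\item[(I)] at states of rank at least $h$, the opponents play a profile in
$X_{-i}^h$;
\item[(II)] in a layered structure, the states of layer $h$ have rank at
least $h$.
\end{itemize}

For (a), suppose that $G_i^{k+1}$ holds where $i$ plays
$\sigma\notin X_i^{k+1}$. For some $m\le k$, a mixed strategy $\alpha$
weakly dominates $\sigma$ on $X_{-i}^m$, and does strictly better against
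some $\tau\in X_{-i}^m$. Since $\tau$ is played in layer $m$ of $M^k$, by
(II) it occurs at some rank $h\ge m$. By (\ref{eq:segment}) and (I), the
measures $\mu_0,\ldots,\mu_{t_h}$ give positive probability only to
profiles in $X_{-i}^m$, and by $(*_h)$ the last of them gives positive
probability to $\tau$. So $\alpha$ is at least as good as $\sigma$ under
all these measures and strictly better under the last. This contradicts
$\RAT_i$.

For (b), let $i$ have level $k+1$, strategy $\sigma$, and LPS
$\vec\mu=(\lambda_k,\ldots,\lambda_0)$. Since $\sigma$ is a best response
to each $\lambda_h$, $\RAT_i$ holds. In layer $h$ the opponents' LPSs have
length $\max(h,1)$, so by Lemma~\ref{lem:length} the rank there is at most
$\max(h,1)$. With (II), this shows that layer $h$ has rank exactly $h$ for
$1\le h\le k$. For such $h$ we get $\vec\mu[\rk\le h]=\lambda_h$. This
measure is concentrated on rank $h$, and its marginal has support
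$X_{-i}^h$, so $(*_h)$ follows from (I).

It remains to check $(*_0)$. The marginal of $\lambda_0$ has full support,
which settles the case $k=0$. Let $k\ge1$. By (\ref{eq:auto}), only
non-automatic profiles occur at rank $0$, and every state of layer $0$
with a non-automatic profile has rank $0$. Such profiles exist because
$\Gamma$ is not trivial. Hence
$\vec\mu[\rk\le0]=\lambda_0(\cdot\mid\rk=0)$ is defined and gives each of
them positive probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{pro:key}(a) shows that (b) implies (a). For the converse,
apply Proposition~\ref{pro:key}(b) to a state of $M^k$ where $i$ has level
$k$ and plays $\sigma$.

For the additional claim, we make $\Omega^k$ into a layered structure. At
$(h,i,\vec\sigma)$, give level $h$ to every $j\ne i$. Give $i$ level $h+1$
if $h<k$ and $\sigma_i\in X_i^{h+1}$, and level $0$ otherwise. For a
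player $j$ of level $\ell\ge1$ who plays $\sigma$, and for $h<\ell$, let
$\lambda_h$ put mass $p_{\sigma,h}(\tau)$ on $(h,j,(\sigma,\tau))$ for
each $\tau\in X_{-j}^h$. These are states in $j$'s layer $h$, so the
structure is layered and Proposition~\ref{pro:key}(b) gives the required
formulas. At these states $j$ plays $\sigma$ and has level $h+1$. In
particular, his first measure $\lambda_{\ell-1}$ is concentrated on states
where he has the same strategy and level, and hence the same LPS. So the
structure is weakly appropriate.

Finally, repeating the last measure of an LPS changes neither its best
responses nor any $\vec\mu[E]$. We may thus pad all LPSs to length $k+1$,
preserving both the truth of formulas and (weak) appropriateness.
\end{proof}

\section{Approximate Belief in Probability Structures}\label{sec:approx}

A \emph{probability structure} is an LPS structure in which each LPS is a
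single measure $\mu$. In this section, satisfiability refers to
appropriate probability structures. HP's formulas
$G_i^{k,\delta,\epsilon}$ are defined like $G_i^k$, except that the $h$th
clause of $O_i$ now requires that $\mu(\theta_h)>0$, that
$\mu(\varphi_h\mid\theta_h)\ge1-\delta$, and that
$\mu(\tau\mid\theta_h)\ge\epsilon$ whenever
$\theta_h\wedge\varphi_h\wedge\play_{-i}(\tau)$ is satisfiable.

We need two constants that depend only on the game. Choose $p_{\sigma,h}$
to depend only on $\sigma$ and the set $X_{-i}^h$. There are then finitely
many of these probabilities; let $c$ be the least positive value that any
of them gives to a profile. For each of the finitely many pairs
$(\sigma,X_{-i}^m)$ such that $\sigma$ is weakly dominated on $X_{-i}^m$,
fix a dominating $\alpha$ and a profile $\tau\in X_{-i}^m$ against which
$\alpha$ gains strictly. Let $g\in(0,1]$ be the least of these gains, or
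$1$ if there are no such pairs.

\begin{theorem}[{\cite[Theorem~5.1]{HP19}}]\label{thm:approx}
If $\Gamma$ is not trivial, $0<\epsilon\le c/2$, and
$0<\delta<g\epsilon$, the following are equivalent:
\begin{itemize}
\item[(a)] $\sigma\in X_i^k$;
\item[(b)] $G_i^{k,\delta,\epsilon}$ holds at a state of an appropriate
probability structure at which $i$ plays $\sigma$.
\end{itemize}
In addition, there is a probability structure on $\Omega^k$, not depending
on $\epsilon$, such that at each state $(h,i,\vec\sigma)$ the profile
$\vec\sigma$ is played and $G_{-i}^{h,\delta,\epsilon}$ holds.
\end{theorem}

\begin{proof}
We omit the superscripts $\delta,\epsilon$. Note that $\delta<c/2\le1/2$,
and that (\ref{eq:auto}) still holds. In a layered structure, replace each
LPS $(\lambda_{\ell-1},\ldots,\lambda_0)$ by the measure $\pi_\ell$, where
\[
\pi_1=\lambda_0,\qquad \pi_{h+1}=(1-\delta)\lambda_h+\delta\pi_h.
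\]
The product structure $M^k$ remains appropriate.\footnote{In the structure
obtained from $\bar M^k$, each player is certain of his strategy and gives
probability at least $1-\delta$ to his actual beliefs.} It suffices to
prove Proposition~\ref{pro:key} in this setting. The induction, including
(I) and (II), is as before, with three changes.

First, in place of Lemma~\ref{lem:length}, we show by induction on $m\ge2$
that a player $j$ of level $\ell<m$ does not satisfy $G_j^m$. That formula
requires $0<\mu(\neg G_{-j}^{m-1})\le\delta$, which is impossible for a
point mass, so let $\ell\ge1$. If $m=2$, then $\mu=\lambda_0$ gives
probability at least $c>\delta$ to a non-automatic profile, and
(\ref{eq:auto}) applies. If $m\ge3$, then $\mu$ is concentrated on layers
below $m-1$, where $G_{-j}^{m-1}$ fails by induction.

Second, in part (a), use the $\alpha$ and $\tau$ fixed above, and choose
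$h$ as before. The gain from playing $\alpha$ rather than $\sigma$ is at
least $g$ where $\tau$ is played, at least $0$ at states of rank at least
$h$, and at least $-1$ everywhere. Its expectation is therefore at least
\[
g\,\mu(\tau)-\mu(\rk<h)\ \ge\ (g\epsilon-\delta)\,\mu(\rk\le h)\ >\ 0,
\]
contradicting $\RAT_i$.

Third, in part (b), $\sigma$ is a best response to the mixture
$\pi_{k+1}$, and the layers have the same ranks as before. For
$1\le h\le k$, conditioning $\pi_{k+1}$ on $\rk\le h$ gives $\pi_{h+1}$.
This measure gives probability at least $1-\delta$ to rank $h$, and at
least $(1-\delta)c\ge\epsilon$ to each profile in $X_{-i}^h$. Conditioning
on rank $0$ gives $\lambda_0(\cdot\mid\rk=0)$. By the argument for
$(*_0)$, this is defined and gives probability at least $c$ to each
profile that occurs at rank $0$.
\end{proof}

\section{Discussion}

The proof asks very little of the structures. Part (a) of
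Proposition~\ref{pro:key} does not assume that players know their own
strategies or beliefs, and part (b) assumes only the layering. This is why
one verification serves both for the appropriate structure $M^k$ and for
HP's state space $\Omega^k$.

Lemma~\ref{lem:length} has two further consequences. For $k\ge1$, it shows
that the LPSs of length $k$ used in $M^k$ to satisfy $G_i^k$ are as short
as possible. It also shows that no state of an LPS structure satisfies
$G_i^k$ for infinitely many $k$. HP observe that these formulas admit no
analogue of common assumption of rationality when two players have weakly
dominated strategies. In fact this holds in every game, simply because an
LPS is a finite sequence.

\appendix
\section{Remaining Proofs and Examples}

\begin{proof}[Proof of Proposition~\ref{pro:Pearce}]
Suppose that all the sets $X_j^m$ with $m\le h$ are nonempty. Let $\sigma$
be a lexicographic best response to the uniform distributions on
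$X_{-i}^h,\ldots,X_{-i}^0$, in that order. A mixed strategy that weakly
dominated $\sigma$ on one of these nested sets would be lexicographically
better, so $\sigma\in X_i^{h+1}$.

Now take any $\sigma\in X_i^{h+1}$ and put $Y=X_{-i}^h$. Let
$K\subseteq\mathbb{R}^Y$ be the convex cone generated by the vectors
$u_i(\sigma',\cdot)-u_i(\sigma,\cdot)$ for $\sigma'\in\Sigma_i$. It is
finitely generated, hence closed. Since $\sigma$ is not weakly dominated
on $Y$, the cone is disjoint from the simplex of probability vectors on
$Y$. Strict separation gives a vector $p$ with $p\cdot x\le0$ on $K$ and
$p\cdot y>0$ on the simplex. All coordinates of $p$ are positive, and
normalizing $p$ gives $p_{\sigma,h}$.
\end{proof}

\begin{example}[Profiles are needed in the language]\label{ex:language}
Players 2 and 3 each choose a bit. Player 1 chooses between $a$, which
always pays $1$, and $b$, which pays $1$ if the bits agree and $0$
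otherwise. Then $b\notin X_1^1$. But $b$ is a best response to the uniform
distribution on $\{00,11\}$, which gives positive probability to each
strategy of each opponent separately. If $O_1$ tested only such formulas,
$G_1^1$ would be satisfiable together with $b$.
\end{example}

\begin{example}[$\bar M^k$ cannot always be appropriate]\label{ex:space}
Each of two players gets $1$ from playing $a$ and $0$ from playing $b$,
whatever the other does. Suppose that an appropriate LPS structure on
$\Omega^3$ has the properties listed in Theorem~\ref{thm:main}.

By Proposition~\ref{pro:key}(a), the opponent's strategy $b$ is played
only at states of rank $0$. So $G_j^2$ and $G_j^3$ require that $j$'s
first measure give it probability $0$, whereas $G_j^1$ requires positive
probability. In particular, $G_2^1$ and $G_2^2$ are incompatible, and no
first measure of player 1 gives probability $1$ to both. It follows that
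player 1 has three different LPSs at the states $(h,2,(a,a))$, $h=1,2,3$.

By $(*_0)$, each of these LPSs contains a measure that gives $b$ positive
probability. By appropriateness, each is then player 1's LPS at some state
with profile $(a,b)$. But $\Omega^3$ has only two such states,
$(0,1,(a,b))$ and $(0,2,(a,b))$.
\end{example}

\end{document}
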